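\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\numberwithin{equation}{subsection}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Central Configurations of Charged Bodies]{Generic Nondegeneracy of
Planar Central Configurations of Charged Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all planar central configurations of $n$ bodies with generic
masses and electric charges are nondegenerate, for every $n$. Their number up
to similarity is finite outside a set of parameters of codimension two.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $n\ge 2$ bodies with masses $m_i>0$ and charges
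$e_i\in\RR$ occupy distinct points $q_i\in\RR^2$, and let $r_{ij}=|q_i-q_j|$.
In the charged $n$-body problem they interact by the laws of Newton and
Coulomb, with potential
\[ U=\sum_{i<j}\frac{m_im_j-e_ie_j}{r_{ij}} .\]
A configuration with center of mass at the origin is {\em central}, with
multiplier $\lambda$, if it is a critical point of
$U+\frac{\lambda}{2}\sum m_i|q_i|^2$. It is {\em nondegenerate} if the kernel
of the Hessian of this function consists of the infinitesimal rotations. We are
concerned with two questions:
\begin{itemize}
\item Are the central configurations finite in number up to similarity?
\item Are they all nondegenerate for almost all values of the parameters?
\end{itemize}

\begin{Thm}\label{main}
For every $n\ge2$ there are a nonzero real polynomial $P(m,e)$ and an
algebraic set $\Sigma\subset\RR^{2n}$ of codimension at least two with the
following properties.
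\begin{enumerate}
\item If $P(m,e)\ne0$, no planar central configuration has $\lambda=0$.
\item If $P(m,e)\ne0$, every planar central configuration is nondegenerate.
\item If $(m,e)\notin\Sigma$, there are finitely many planar central
configurations up to similarity.
\end{enumerate}
\end{Thm}

We deduce this from a theorem on a complex variety. Write vectors of $\CC^2$
in isotropic coordinates, $x=(z,w)$ and $q_i=(z_i,w_i)$, so that real vectors
satisfy $w=\bar z$. The variety is built in three steps.
\begin{itemize}
\item Let $Q_n$ be the variety of configurations $q\in(\CC^2)^n$ together with
numbers $r_{ij}=r_{ji}\ne0$ such that $r_{ij}^2=(z_i-z_j)(w_i-w_j)$.

\item For $q\in Q_n$ let $S(q)$ be the surface of points $x\in\CC^2$ together
with numbers $\rho_j\ne0$ such that $\rho_j^2=(z-z_j)(w-w_j)$. It carries the
vector fields
\[ g_0=x,\qquad g_j=\frac{x-q_j}{\rho_j^3}\quad(1\le j\le n),\qquad
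E_t=\sum_{j=0}^n t_jg_j\quad(t\in\CC^{n+1}). \]
In $E_t(q_i)$ we omit the term $j=i$ and take $\rho_j=r_{ij}$.

\item Let $X_n$ be the set of $(q,a,b)\in Q_n\times(\CC^{n+1}\setminus0)^2$
such that, for $i=1,\dots,n$,
\[ c_i:=(a_i,b_i)\ne0,\qquad f_i:=a_iE_b(q_i)+b_iE_a(q_i)=0 .\]
The pair $c_0:=(a_0,b_0)$ is allowed to vanish.
\end{itemize}
For $c_i=(m_i+e_i,\,m_i-e_i)$ and $c_0=(-\lambda,-\lambda)$ we get
\begin{equation}\label{phys}
\tfrac12 f_i=\sum_{j\ne i}(m_im_j-e_ie_j)\frac{q_i-q_j}{r_{ij}^3}-\lambda m_iq_i ,
\end{equation}
so $f=0$ is the system of central configurations.

\begin{Thm}\label{complex}
Let $n\ge2$ and let $W$ be an irreducible component of $X_n$.
\begin{enumerate}
\item\label{c1} The dimension of $W$ is $2n+3$.
\item\label{c2} If $c_0\not\equiv0$ on $W$, the differential of
$f=(f_1,\dots,f_n)$ has rank $2n-1$ at a general point of $W$.
\item\label{c3} If $c_0\not\equiv0$ on $W$, then $W$ dominates the space of
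pairs $(a,b)$.
\end{enumerate}
\end{Thm}

For uncharged bodies the first question is Smale's sixth problem \cite{Sm3},
and the second also goes back to Smale (\cite{Sm1,Sm2}). In that case
finiteness is known for four bodies (\cite{HM}) and for five bodies outside a
set of codimension two (\cite{AK}). Recent preprints prove it for five and six
bodies with any positive masses (see \cite{To} and its references), and for
every $n$ outside a hypersurface (\cite{LL}). Finiteness does not imply
nondegeneracy, and degenerate configurations exist (\cite{Pa}). For charged
bodies, the case $n=3$ is treated in \cite{PSSY}, and continua of central
configurations are constructed in \cite{AP}. To our knowledge, neither generic
nondegeneracy nor finiteness outside codimension two was known for arbitrary
$n$, with or without charges. Theorem \ref{main} does not settle these two
statements for uncharged bodies; see subsection \ref{uncharged}.

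\medskip

The proof is an induction on $n$. We blow up the loci $c_i=0$ and show that
every component of $X_n$, with one explicit exception, has a boundary divisor
along which exactly one body becomes a test particle while no mutual distance
degenerates. The blowup is defined as a closure in a product, in the manner of
\cite{FM}. Adding light bodies one at a time is the method of Xia \cite{Xia};
what we have to prove is that no component escapes it. Isotropic coordinates
and the comparison of largest terms come from \cite{AK}, and valuations on the
masses are used in \cite{JL,LL}. Lemma \ref{zeros} is a version, for complex
positions and arbitrary coefficients, of a theorem of Zhou on the restricted
problem (\cite[Theorem 5.2]{Zh}).

\subsection{Notation}
\begin{itemize}
\item For $x,x'\in\CC^2$ put $x\wedge x'=zw'-wz'$. For $c=(a,b)$ and
$c'=(a',b')$ put $\la c,c'\ra=ab'+a'b$ and $[c,c']=ab'-a'b$. Thus
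\[ f_i=\sum_{j\ne i}\la c_i,c_j\ra\, g_j(q_i),\qquad
J:=E_a\wedge E_b=\sum_{0\le j<k\le n}[c_j,c_k]\,g_j\wedge g_k .\]

\item Valuations are written as nonarchimedean absolute values and are trivial
on $\CC$. We write $g_j=(\xi_j,\eta_j)$. Then $\xi_0=z$, $\eta_0=w$, and for
$j\ge1$
\[ |\xi_j|=|z-z_j|^{-1/2}|w-w_j|^{-3/2},\qquad
|\eta_j|=|z-z_j|^{-3/2}|w-w_j|^{-1/2}. \]

\item For $n\ge2$ we fix a real configuration $q^*\in Q_n$ in which
$q_1,\dots,q_{n-1}$ are nonzero points of a line through the origin and $q_n$
is off that line.
\end{itemize}

\section{Proofs of the Theorems}

\subsection{Boundary Components}\label{bdry}
We use Krull's principal ideal theorem, the theorem on the dimension of fibers,
generic smoothness, and the extension theorem for valuations. We also use the
following standard fact, which we call {\em independence of radicals}. If
$p_1,\dots,p_s$ are nonconstant, squarefree, pairwise coprime polynomials over
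a field of characteristic zero, then the $2^s$ products of distinct
$\sqrt{p_i}$ are linearly independent over the field of rational functions. In
particular $Q_n$, which is smooth of dimension $2n$, is irreducible.

We have $\sum_i q_i\wedge f_i=0$ identically. If $n\ge2$, some $q_i$ is
nonzero, so $X_n$ is locally defined by $2n-1$ equations. Hence all its
components have dimension at least $2n+3$, and $df$ has rank at most $2n-1$ on
$X_n$. The variety $X_0$ has dimension $2$. The variety $X_1$ is given by
$\la c_0,c_1\ra q_1=0$ and has two components, of dimensions $5$ and $4$.

Two auxiliary varieties are needed.
\begin{itemize}
\item $X_n^-$ is the set of $(q,a,b)$ with $a,b$ linearly independent,
$c_i\ne0$, and $a_iE_b(q_i)-b_iE_a(q_i)=0$ for $i=1,\dots,n$.
\item $Y_n$ is the set of $(q,t)\in Q_n\times(\CC^{n+1}\setminus0)$ with
$t_i\ne0$ and $E_t(q_i)=0$ for $i=1,\dots,n$. The locus in $X_n$ where $a$ and
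$b$ are proportional is isomorphic to $Y_n\times\CC^*$.
\end{itemize}

Let $W$ be a component of $X_n$ (resp. $X_n^-$). Let $V$ be the space of pairs
$(a,b)$ of nonzero (resp. independent) vectors, and let $G=(\CC^*)^2$ (resp.
$\mathrm{GL}_2$). Then $W$ is $G$-invariant and $V/G$ is projective. Let
$\overline W$ be the closure of $W$ in $Q_n\times V$. Let $\widetilde W$ be its
closure in
\[ Q_n\times V\times(\PP^1)^n, \]
where the last coordinates are $\kappa_i=[a_i:b_i]$. The map
$\widetilde W\to\overline W$ is surjective. For $k\ge1$ the locus $c_k=0$ in
$\widetilde W$ is locally defined by one equation. We call its irreducible
components {\em boundary components}; they have dimension $\dim W-1$.

At a point of $\widetilde W$ let $H=\{i\ge1\ |\ c_i\ne0\}$ and $h=|H|$. The
point is called
\begin{itemize}
\item {\em monopolar} if only one of $c_0,\dots,c_n$ is nonzero;
\item {\em centered} if $H=\{j\}$ and $q_j=0$ for some $j$.
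\end{itemize}
Forgetting the bodies outside $H$ gives a point $p'=(q',a,b)$ of $X_h$ (resp.
$X_h^-$). The $i$-th equation holds on $\widetilde W$ with $\kappa_i$ in place
of $c_i$. So for $i\notin H$ the position of body $i$ and the coordinate
$\kappa_i$ amount to a point of
\[ Z(p')=\{(x,[s:s'])\in S(q')\times\PP^1\ |\ E_{sa+s'b}(x)=0\}. \]
Together with $p'$, these $n-h$ points determine the point of $\widetilde W$ up
to finitely many choices. Lemma \ref{zeros}, which is proved at the end of
subsection \ref{deg}, describes the fibers of $Z(p')\to\PP^1$. It gives
\begin{equation}\label{Z}
\dim Z(p')\le
\begin{cases}
1 & \text{if $a,b$ are independent and the point is not centered,}\\
2 & \text{in all cases.}
\end{cases}
\end{equation}

The next lemma describes the fibers that miss the boundary. For $q\in Q_n$ and
$u\in(\CC^2)^n$ consider the vector space
\[ \Lambda(q,u)=\{t\in\CC^{n+1}\ |\ E_t(q_i)=t_iu_i,\ i=1,\dots,n\}. \]

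\begin{Lemma}\label{linear}
Let $p=(q,a,b)\in W$ lie on no other component, and let $F$ be an irreducible
component through $p$ of the fiber of $\overline W$ over $q$. Suppose that none
of $c_1,\dots,c_n$ has a zero on $F$. Then for some $u$
\[ F=V\cap\bigl(\Lambda(q,u)\times\Lambda(q,\mp u)\bigr), \]
with the upper sign for $X_n$ and the lower sign for $X_n^-$.
\end{Lemma}

\begin{proof}
As $c_i\ne0$, the $i$-th equation says that $E_a(q_i)=a_iu_i$ and
$E_b(q_i)=\mp b_iu_i$ for a unique $u_i\in\CC^2$. The function $u_i$ is regular
and $G$-invariant on $F$. Since $F/G$ is projective and irreducible, $u_i$ is
constant. This gives one inclusion. The set on the right is irreducible, and an
open subset of it containing $p$ lies in $X_n$ (resp. $X_n^-$). So it lies in
$\overline W$, which gives the other inclusion.
\end{proof}

\begin{Lemma}\label{aux}
\begin{enumerate}
\item\label{auxY} $\dim Y_n\le 2n+1$ for all $n$, and $\dim Y_n\le2n$ for
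$n\ge2$.
\item\label{auxX} $\dim X_n^-\le2n+4$ for all $n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Both parts are proved by induction on $n$.

(\ref{auxY}) We have $\dim Y_0=1$ and $\dim Y_1=3$. Let $n\ge2$, and let $Y$ be
the closure in $Q_n\times(\CC^{n+1}\setminus0)$ of a component of dimension
greater than $2n$. We claim that $Y$ meets $t_n=0$. This is clear if the
projective morphism $Y/\CC^*\to Q_n$ has a fiber of positive dimension.
Otherwise it is surjective, and over $q^*$ the equation
$q_1\wedge E_t(q_1)=0$ forces $t_n=0$.

So $Y\cap\{t_n=0\}$ has dimension at least $2n$. At a point of this set, the
bodies with $t_i\ne0$ form a point of some $Y_h$ with $h<n$, and the other
bodies are zeros of its field $E_t$. The points at which this field has
finitely many zeros form a set of dimension at most $2n-1$. By Lemma
\ref{zeros} the remaining points form a set of dimension at most
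$2+(n-1)\le2n-1$. This is a contradiction.

(\ref{auxX}) Suppose that a component $W$ has dimension greater than $2n+4$.
Then $\dim F>4$ for $F$ as in Lemma \ref{linear}. If no $c_k$ had a zero on
$F$, we would get $\dim\Lambda(q,u)\ge3$, and $F$ would contain a pair with
$c_1=0$. So there is a boundary component, of dimension at least $2n+4$. By
(\ref{Z}) its dimension is at most $4+2(n-1)$ if its general point is centered,
and at most $(2h+4)+(n-h)\le2n+3$ if not. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{complex} (\ref{c1}) and Removal of One
Body}\label{deg}
Let $W_*\subset X_2$ be the locus $c_0=0$, $\la c_1,c_2\ra=0$. It is
irreducible of dimension $7$. Hence part (\ref{c1}) follows from the next
statement.

\begin{Prop}\label{remove}
Let $n\ge2$ and let $W\ne W_*$ be a component of $X_n$. Then $\dim W=2n+3$, and
there is a boundary component $D$ at whose generic point:
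\begin{enumerate}
\item exactly one body lies outside $H$;
\item $p'$ is the generic point of a component $W'$ of $X_{n-1}$ of dimension
$2n+1$;
\item\label{moving} the point of $Z(p')$ given by the remaining body is not
algebraic over $\CC(W')$.
\end{enumerate}
\end{Prop}

\begin{proof}
By induction $\dim X_h\le2h+3$ for $h<n$. It is enough to find a boundary
component $D$ whose generic point is neither monopolar nor centered. Indeed,
$\dim D=\dim W-1\ge2n+2$. If $a$ and $b$ were proportional on $D$, we would
have $h\ge2$, because $Y_1$ is given by $t_0q_1=0$. Then Lemma \ref{aux}
(\ref{auxY}) and (\ref{Z}) would give $\dim D\le(2h+1)+2(n-h)=2n+1$. So $a$ and
$b$ are independent, and
\[ 2n+2\le\dim D\le(2h+3)+(n-h)\le2n+2 .\]
Equality holds throughout, and this gives all the assertions.

\medskip

{\em Case 1: $W$ dominates $Q_n$.} Over $q^*$ the equations
$q_i\wedge f_i=0$ for $i<n$, followed by $f_n=0$, give
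\begin{equation}\label{orth}
\la c_i,c_n\ra=0,\qquad i=0,\dots,n-1 .
\end{equation}
If $n=2$, the same computation applies at a general configuration and shows
that $c_0,c_1,c_2$ are pairwise orthogonal. If $c_0\ne0$ they lie on one
isotropic line, so $a=0$ or $b=0$. Hence $c_0=0$ and $W=W_*$, which we
excluded. So $n\ge3$.

The morphism $\overline W/G\to Q_n$ is projective and surjective, and its
fibers have positive dimension. Let $C$ be an irreducible complete curve in the
fiber over $q^*$. We claim that $C$ has a point that is not monopolar and at
which some $c_k$, $k\ge1$, vanishes. The fiber has only finitely many monopolar
points, so we may assume that none of $c_1,\dots,c_n$ vanishes identically on
$C$.

At a general point of $C$ we then have $a_nb_n\ne0$, for otherwise
(\ref{orth}) gives $a=0$ or $b=0$. By (\ref{orth}) again, $C$ lies in
\[ \{([t:s],[t:-s])\ |\ t=(t_0,\dots,t_{n-1})\}\cong\PP^n .\]
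For $1\le i<n$ the coordinate $t_i$ is not identically zero on $C$, so $f_i=0$
gives
\[ \sum_{0\le j<n,\ j\ne i}t_jg_j(q_i)=0\quad\text{on } C .\]
Since $n\ge3$ and no $g_j(q_i)$ is zero, these equations have no solution with
a single nonzero $t_j$. So any point of $C\cap\{s=0\}$ proves the claim. A
boundary component through a lift of this point is as required, since no body
of $q^*$ is at the origin.

\medskip

{\em Case 2: the image of $W$ in $Q_n$ has dimension $d<2n$.} Choose a dense
open $W^\circ\subset W$ which meets no other component, on which the fibers
have dimension $\dim W-d\ge4$, and on which $q_i\ne0$ unless $q_i\equiv0$ on
$W$. We claim that some $c_k$, $k\ge1$, has a zero on $\overline W$ over the
image of $W^\circ$.

Suppose not. Then Lemma \ref{linear} applies at each point of $W^\circ$. As
$F$ misses $c_1=0$, one of the two spaces $\Lambda(q,\pm u)$ is a line. The
other has dimension $\mu=\dim W-d-1\ge3$. In it choose independent vectors
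$a',b'$ that vanish at $\mu-2$ of the bodies. The $h\le n-\mu+2$ bodies at
which they do not both vanish form a point of $X_h^-$. The other bodies are
common zeros of $E_{a'}$ and $E_{b'}$. There are finitely many common zeros:
this follows from Lemma \ref{zeros} if $h\ge2$, and there are none if $h=1$.
By Lemma \ref{aux} (\ref{auxX}), and since $\mathrm{GL}_2$ acts freely on the
pairs $(a',b')$, we get $d\le2(n-\mu+2)$. On the other hand
$d=\dim W-\mu-1\ge2n+2-\mu$. So $\mu\le2$, a contradiction.

Let $D$ be a boundary component through a lift of the zero just found. Suppose
that its generic point is monopolar, with $c_j\ne0$. Then $c_j$ determines each
$\kappa_i$, except when $j=0$ and $q_i=0$. In that exceptional case the
configuration depends on at most $2n-2$ parameters. Either way
$\dim D\le2n+1$, which is impossible.

Suppose finally that the generic point of $D$ is centered, say $H=\{n\}$. By
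the choice of $W^\circ$ we have $q_n\equiv0$ on $W$. On $D$, for $1\le j<n$,
the line $\kappa_j$ is orthogonal to $v_j=c_0+c_n/r_{jn}^3$. Since
$\dim D\ge2n+2$, (\ref{Z}) shows that the four coordinates of $c_0,c_n$ are
algebraically independent on $D$. So $v_j\ne0$ determines $\kappa_j$, and the
coordinates of $c_0,c_n,q_1,\dots,q_{n-1}$ are all algebraically independent.
Let $L\subset\CC(D)$ be generated by them and the $r_{jn}$. Represent
$\kappa_j$ by the vector obtained from $v_j$ by changing the sign of its second
entry. Then
\[ \la\kappa_i,\kappa_j\ra=-\la v_i,v_j\ra\ne0,\qquad
\la\kappa_j,c_n\ra=[c_0,c_n]\ne0 .\]

Take a valuation of $\CC(W)$ centered on $D$, and divide $c_1,\dots,c_{n-1}$ by
the largest of their entries. The residues have the form $t_j\kappa_j$ with
$t\ne0$. The equations $q_i\wedge f_i=0$ do not involve $c_0$ and $c_n$, since
$q_n\equiv0$. They and $f_n=0$ give
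\[ At=0,\quad A_{ij}=\la\kappa_i,\kappa_j\ra\frac{q_i\wedge q_j}{r_{ij}^3},
\qquad\text{and}\qquad \sum_{j=1}^{n-1}t_j\frac{q_j}{r_{jn}^3}=0 .\]
The matrix $A$ is skew-symmetric, and $A_{ij}\in L^*r_{ij}$ for $i\ne j$. By
independence of radicals, its principal Pfaffians of even order are linearly
independent over $L$. Hence $n-1$ is odd, and $t$ is proportional to the vector
of signed principal Pfaffians of order $n-2$. The last displayed equation is
then a nontrivial linear relation over $L$ among these Pfaffians, a
contradiction.
\end{proof}

\begin{Lemma}\label{zeros}
Let $K\supset\CC$ be algebraically closed, let $q\in Q_h(K)$, and let
$0\ne t\in K^{h+1}$. If $E_t$ has infinitely many zeros on $S(q)$, then $t$ is
supported on $\{0,j\}$ for a body $j$ with $q_j=0$, and the zeros form a curve.
\end{Lemma}

\begin{proof}
Take an irreducible curve of zeros. By symmetry we may assume that $z$ is not
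constant on it. Some $t_j$ with $j\ge1$ is nonzero. For any such $j$ choose a
valuation of the function field of the curve, trivial on $K$, with
$\delta=|z-z_j|<1$. Then $|z-z_k|=1$ for $k\ne j$.

Suppose that $|w|\le1$. Then $|\xi_j|,|\eta_j|>1$. They can be cancelled only
by a body $k\ne j$ with $\delta'=|w-w_k|<1$, and there is at most one. The two
components of $E_t=0$ give $\delta=\delta'^3$ and $\delta'=\delta^3$, which is
absurd.

So $|w|>1$, and $|\eta_j|>|\eta_k|$ for all bodies $k\ne j$. Hence $t_0\ne0$
and $|\eta_j|=|w|$, that is, $|\rho_j|=1$. Now $|\xi_k|<1$ for all $k\ge1$, so
$|z|<1$ and $z_j=0$. As the $z_j$ are distinct, $t$ is supported on $\{0,j\}$.
The equation $x\wedge E_t=0$ becomes $zw_j=0$, so $q_j=0$. Thus
$E_t=(t_0+t_j\rho_j^{-3})x$, whose zeros form a curve.
\end{proof}

\subsection{Proof of Theorem \ref{complex} (\ref{c2}) and (\ref{c3})}
Call a component of $X_n$ {\em principal} if it has dimension $2n+3$ and
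$c_0\not\equiv0$ on it. To carry out the induction we prove more than part
(\ref{c2}).

\begin{Prop}\label{generic}
Let $n\ge1$, let $W$ be a principal component of $X_n$, and let $K$ be an
algebraic closure of $\CC(W)$. At the generic point $(q,a,b)\in W(K)$:
\begin{enumerate}
\item\label{g1} all $z_i$, $w_i$, $a_j$, $b_j$, and all $[c_j,c_k]$ with
$j\ne k$, are nonzero;
\item\label{g2} $df$ has rank $2n-1$;
\item\label{g3} $E_a$ and $E_b$ have no common zero on $S(q)$;
\item\label{g4} the equations $J=0$, $dJ=0$ have finitely many solutions on
$S(q)$.
\end{enumerate}
\end{Prop}

\begin{proof}
For $n=1$ the component is $\la c_0,c_1\ra=0$, and
$J=-[c_0,c_1]\,(x\wedge q_1)/\rho_1^3$. All four statements are immediate.

We note a consequence of (\ref{g1}), valid for every $n$:
\begin{itemize}
\item[$(*)$] If $z$ is transcendental over an algebraically closed field that
contains $w$ and the coordinates of $(q,a,b)$, then $J(x)\ne0$.
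\end{itemize}
Indeed, expand $J$ in products of the radicals $\sqrt{z-z_j}$. The coefficient
of $\sqrt{z-z_1}$ is a nonzero multiple of $[c_0,c_1](zw_1-wz_1)$.

Let $n\ge2$, and take $D$ and $W'$ from Proposition \ref{remove}. We may assume
that the removed body is body $n$.

\medskip

{\em The component $W'$ is principal.} Put $M_a=\sum_{i\ge1}a_iq_i$ and
$M_b=\sum_{i\ge1}b_iq_i$. On a component with $c_0\equiv0$ the function
$M_a\wedge M_b$ is not identically zero. This is clear for $W_*$, where it
equals $[c_1,c_2]\,q_1\wedge q_2$. It follows for the other such components by
induction from Proposition \ref{remove}, since $X_1$ has no such component. On
our $W$, however, $0=\sum f_i=b_0M_a+a_0M_b$. So $M_a\wedge M_b$ vanishes on
$W$, hence on $W'$, and $W'$ is principal. By induction the proposition holds
for $W'$. We mark the objects attached to $W'$ by a prime.

\medskip

{\em Proof of (\ref{g1}).} Choose a valuation of $K$ centered on $D$. Its
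residue field $\Bbbk$ contains $\CC(D)\supset K':=\CC(W')$. No body of $W'$ is
identically at the origin, so $Z(p')\to\PP^1$ has finite fibers by Lemma
\ref{zeros}. By Proposition \ref{remove} (\ref{moving}), the residue of
$\kappa_n$ is then transcendental over $K'$. So we can write
\[ c_n=\ep\kappa,\qquad\kappa=(\tau,1),\qquad 0<|\ep|<1, \]
where the residue of $\tau$, also denoted by $\tau$, is transcendental over
$K'$. The residue $y\in S'(\Bbbk)$ of the position of body $n$ satisfies
\begin{equation}\label{test}
E'_a(y)+\tau E'_b(y)=0 .
\end{equation}
By (\ref{g3}) for $W'$ we have $E_b'(y)\ne0$. So $y$ determines $\tau$, and $y$
is not algebraic over $K'$. As $J'(y)=0$, $(*)$ shows that both coordinates of
$y$ are transcendental over $K'$.

It follows that all $z_i$, $w_i$, and $z_i-z_j$, $w_i-w_j$ for $i\ne j$, are
units. Moreover the vectors $c_0,\dots,c_{n-1},\kappa$ have unit entries and
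pairwise independent residues. This proves (\ref{g1}).

\medskip

{\em Proof of (\ref{g2}).} Use $\ep,\tau$ as coordinates in place of $c_n$, and
replace $f_n$ by $f_n/\ep$. This does not change the rank at a general point of
$W$. By semicontinuity it suffices to bound the rank from below at the generic
point of $D$. On $\ep=0$ the functions $f_1,\dots,f_{n-1}$ depend only on $p'$,
and there they have rank $2n-3$. We have to show that $E'_a+\tau E'_b$ has rank
$2$ as a function of $(y,\tau)$. Its derivative in $\tau$ is $E'_b(y)$, and by
(\ref{test})
\[ (dE'_a+\tau\,dE'_b)\wedge E'_b=dJ'\quad\text{at } y .\]
This is nonzero by (\ref{g4}) for $W'$, since $y$ is not algebraic over $K'$.

\medskip

{\em Proof of (\ref{g3}).} Let $x\in S(K)$ be a common zero, so that
$\sum\xi_jc_j=\sum\eta_jc_j=0$. By pairwise independence, the largest of the
numbers
\[ |\xi_0|,\ \dots,\ |\xi_{n-1}|,\ |\ep\xi_n| \]
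occurs at least three times, and likewise for $\eta$. At most one body has
$|w-w_j|<1$, and at most one has $|z-z_j|<1$. If $|z|>1$, then
$|\xi_j|<1<|\xi_0|$ for all bodies but at most one, which is impossible. So
$|z|\le1$, and similarly $|w|\le1$. Now at most two of the numbers exceed $1$,
so none does. Hence $|z-z_j|=|w-w_j|=1$ for $1\le j<n$, and $x$ has a residue
$\bar x\in S'(\Bbbk)$. Also $\ep g_n(x)$ has a residue $v$, and
\[ E'_a(\bar x)=-\tau v,\qquad E'_b(\bar x)=-v .\]
We have $v\ne0$ by (\ref{g3}) for $W'$. So $|z-z_n|$ and $|w-w_n|$ are not both
equal to $1$. By symmetry assume that $|z-z_n|\le|w-w_n|$. Then $\bar x$ and
$y$ have the same first coordinate $\bar z$, which is transcendental over $K'$.
Choose a valuation $\|\cdot\|$ of $\Bbbk$, trivial on $K'$, with
$\|\bar z\|>1$.

Suppose that $|z-z_n|<|w-w_n|$. Then the first entry of $v$ is zero, so
$\sum_{j<n}\xi_j(\bar x)c_j=0$. The argument that excluded $|z|>1$ applies to
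this relation and to $\|\cdot\|$, and gives a contradiction.

Suppose that $|z-z_n|=|w-w_n|$. Then $\bar x$ and $y$ have the same coordinates
$(\bar z,\bar w)$, and $g_j(\bar x)=\sigma_jg_j(y)$ with signs $\sigma_j$.
Write $\tau=\alpha/\beta$ with $\max(\|\alpha\|,\|\beta\|)=1$. We get two
relations at $y$:
\[ \sum_{j<n}(\beta a_j+\alpha b_j)g_j=0,\qquad
\sum_{j<n}\sigma_j(\beta a_j-\alpha b_j)g_j=0 .\]
All coefficients have norm at most $1$, and each $g_j$ has a coefficient of
norm $1$ in at least one relation. A body with $\|\bar w-w_j\|\ge1$ has
$\|\xi_j\|,\|\eta_j\|<1$. If there is a body $k$ with $\|\bar w-w_k\|<1$, it is
unique, and one of the relations gives $\|\xi_k\|\le\|\bar z\|$. Then
$\|\eta_k\|=\|\xi_k\|\,\|\bar w-w_k\|/\|\bar z\|<1$. So $\|\eta_j\|<1$ for all
$j\ge1$, and one of the relations gives $\|\bar w\|<1$. As all $w_j$ are
nonzero, there is no such body $k$. The same relation now gives $\|\bar z\|<1$,
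a contradiction.

\medskip

{\em Proof of (\ref{g4}).} Suppose that $J$ and $dJ$ vanish along an
irreducible curve over $K$, and let $x$ be its generic point. By symmetry assume
that $z$ is transcendental over $K$. Extend the valuation to $K(z)$ by the Gauss
norm, and then to an algebraic closure. The residue $\bar z$ is transcendental
over $\Bbbk$, so all $z-z_j$ are units. There are four cases.
\begin{itemize}
\item All $w-w_j$ are units. Then $J'$ and $dJ'$ vanish at the residue of $x$.
This contradicts (\ref{g4}) for $W'$.

\item $|w|>1$. We have $g_0\wedge g_k=(wz_k-zw_k)/\rho_k^3$, while
$|g_j\wedge g_k|\le|w|^{-2}$ for $j,k\ge1$. So the residue of $\sqrt w\,J$ is
\[ \sum_{k=1}^{n-1}[c_0,c_k]\,z_k\,(\bar z-z_k)^{-3/2} \]
for some choice of the roots. It is nonzero by independence of radicals.

\item $|w-w_k|<1$ with $k<n$. Then $|\xi_k|>|\eta_k|>1$, and the other $g_j$
are integral. The residue of $J/\xi_k$ is that of
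$\sum_{j<n,\,j\ne k}[c_k,c_j]\eta_j$. This is $[c_k,c_0]w_k$ plus a
$\Bbbk(\bar z)$-linear combination of the radicals $\sqrt{\bar z-z_j}$, so it
is nonzero.

\item $|w-w_n|<1$. Write $J=J_0+\ep\xi_nR$, where $J_0$ collects the terms
without body $n$ and
\[ R=\sum_{j<n}[\kappa,c_j]\Bigl(\eta_j-\xi_j\frac{w-w_n}{z-z_n}\Bigr). \]
The functions $J_0$, $R$ and their derivatives are integral at $x$, and $R$ is
a unit as in the previous case. Since
$\partial_w\xi_n=-\frac32\xi_n/(w-w_n)$, the equation $\partial_wJ=0$ gives
$|\ep\xi_n|\le|w-w_n|<1$. Then $J=0$ shows that $J'$ vanishes at the residue of
$x$. This contradicts $(*)$.
\end{itemize}
So no such curve exists.
\end{proof}

\noindent{\em Proof of Theorem \ref{complex} (\ref{c3}).} Let $n=2$. By
Proposition \ref{generic} (\ref{g1}) we may use $G$ to normalize
$c_0=(-1,-1)$, so that (\ref{phys}) holds with $\lambda=1$. Put
$\gamma=m_1m_2-e_1e_2$. The equations read
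\[ \gamma(q_1-q_2)/r_{12}^3=m_1q_1=-m_2q_2 .\]
If $\gamma=0$ at the generic point, then $m_1=m_2=0$ and $[c_1,c_2]=0$, which
is false. So $\gamma m_1m_2\ne0$ and $r_{12}^3=\gamma(1/m_1+1/m_2)$. Thus the
general fiber of $W\to V$ has dimension at most one. As $\dim W=\dim V+1$, this
map is dominant.

Let $n\ge3$. By induction $W'$ dominates the space of $(c_0,\dots,c_{n-1})$, and
$\tau$ is transcendental over $\CC(W')$ on $D$. So the closure of the image of
$W$ in the space of $(c_0,\dots,c_{n-1},\ep,\tau)$ contains the hyperplane
$\ep=0$. It is irreducible and differs from this hyperplane, so it is the whole
space. \hfill$\Box$

\subsection{Proof of Theorem \ref{main}}
It suffices to find complex algebraic exceptional sets in $\CC^{2n}$ of
dimensions at most $2n-1$ and $2n-2$. The subspaces $e=\pm m$ have codimension
$n\ge2$, and we include them in both sets. Note that $c_i\ne0$, as $m_i>0$.

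Central configurations with $\lambda=0$ give points of $X_n\cap\{c_0=0\}$, which
has dimension at most $2n+3$. Separate affine changes of $z$ and of $w$, with a
common rescaling of the $r_{ij}$, preserve this set. The orbits have dimension
$4$, and the ratios of distances are constant on them. So the image of the set
in the space of $(m,e)$ has dimension at most $2n-1$, which proves (1). The
parameters whose fiber has dimension at least $5$ form a set of dimension at
most $2n-2$. Every other fiber is a finite union of orbits. This proves (3) for
$\lambda=0$.

If $\lambda\ne0$, rescale the configuration so that $\lambda=\pm1$. If
$\lambda=-1$, replace each $r_{ij}$ by $-r_{ij}$ and $\lambda$ by $1$; this only
changes the sign of (\ref{phys}). In both cases we get a point of
\[ \mathcal X=X_n\cap\{c_0=(-1,-1)\}, \]
at which the kernel of the partial differential $d_qf$ is the complexified
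kernel of the Hessian. The open set $a_0b_0\ne0$ of $X_n$ is
$G\times\mathcal X$. By Theorem \ref{complex}, every component of $\mathcal X$
has dimension $2n+1$ and dominates the space of $(m,e)$. Moreover the
differential of $f$ in $(q,m,e)$ has rank $2n-1$ outside a closed subset
$B\subset\mathcal X$ of dimension at most $2n$.

Take $B$ to be the locus of smaller rank. The complex rotations
$(z,w)\mapsto(sz,s^{-1}w)$ preserve $B$ and have one-dimensional orbits. So the
image of $B$ in $\CC^{2n}$ has dimension at most $2n-1$. The variety
$\mathcal X\setminus B$ is smooth with tangent spaces $\ker df$. By generic
smoothness its projection to $\CC^{2n}$ is a submersion over a dense open set.
There $\ker d_qf$ has dimension one, which proves (2).

In each component of $\mathcal X$, the points at which the fiber has local
dimension at least two form a proper closed subset. This subset has dimension
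at most $2n$, so its image has dimension at most $2n-2$. Outside these images,
the fibers of $\mathcal X$ are finite unions of orbits of complex rotations. The
distances are constant on each orbit, and this proves (3). \hfill$\Box$

\section{Further remarks}

\subsection{Weak charges} For $m$ outside a hypersurface, the polynomial
$P(m,\cdot)$ is not zero. For such masses, all central configurations are
nondegenerate for an open dense set of charges of full measure. In particular
the charges may be arbitrarily small, in which case all forces are attractive.

\subsection{The uncharged case}\label{uncharged} The subspace $e=0$ has
codimension $n$, and we do not know whether $P$ and $\Sigma$ can be chosen so
that they do not contain it. The charges are used in an essential way in
Proposition \ref{remove}. They guarantee that over a fixed configuration a
component contains a complete curve of parameters, along which one body can be
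removed. With masses alone there are too few parameters for this.

\subsection{Examples}

\subsubsection{Three bodies} Let $M=m_1+m_2+m_3$. Substituting
$Mq_i=\sum_jm_j(q_i-q_j)$ in (\ref{phys}), one finds that a triangle is central
with multiplier $\lambda\ne0$ exactly when
\[ r_{ij}^3=\frac M\lambda\Bigl(1-\frac{e_ie_j}{m_im_j}\Bigr)
\quad\text{for all } i\ne j .\]
For $e=0$ this is Lagrange's equilateral triangle.

\subsubsection{Proportional charges} Let $e=\sigma m$. If $\sigma^2<1$, the
central configurations are those of the uncharged problem, up to the value of
the multiplier. Palmore's examples \cite{Pa} therefore show that Theorem
\ref{main} (2) needs an exceptional set. If $\sigma^2=1$, then $U=0$ and every
shape is central. So Theorem \ref{main} (3) needs an exceptional set for all
$n\ge3$.

\begin{thebibliography}{99}

\bibitem{AK} A. Albouy and V. Kaloshin, {\em Finiteness of central
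configurations of five bodies in the plane}, Ann. of Math. (2) 176 (2012),
535--588.

\bibitem{AP} F. Alfaro and E. P\'erez-Chavela, {\em Families of continua of
central configurations in charged problems}, Dyn. Contin. Discrete Impuls.
Syst. Ser. A Math. Anal. 9 (2002), 463--475.

\bibitem{FM} W. Fulton and R. MacPherson, {\em A compactification of
configuration spaces}, Ann. of Math. (2) 139 (1994), 183--225.

\bibitem{HM} M. Hampton and R. Moeckel, {\em Finiteness of relative equilibria
of the four-body problem}, Invent. Math. 163 (2006), 289--312.

\bibitem{JL} A. Jensen and A. Leykin, {\em Smale's 6th problem for generic
masses}, J. Exp. Math. 1 (2025).

\bibitem{LL} K. Liu and Y. Liu, {\em Generic finiteness of planar central
configurations in the Newtonian $N$-body problem}, arXiv:2612.21783.

\bibitem{Pa} J. Palmore, {\em Classifying relative equilibria. II}, Bull. Amer.
Math. Soc. 81 (1975), 489--491.

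\bibitem{PSSY} E. P\'erez-Chavela, D. Saari, A. Susin, and Z. Yan, {\em Central
configurations in the charged three body problem}, Contemp. Math. 198 (1996),
137--155.

\bibitem{Sm1} S. Smale, {\em Topology and mechanics. II. The planar $n$-body
problem}, Invent. Math. 11 (1970), 45--64.

\bibitem{Sm2} S. Smale, {\em Problems on the nature of relative equilibria in
celestial mechanics}, Manifolds--Amsterdam 1970, Lecture Notes in Math. 197,
Springer, 1971, 194--198.

\bibitem{Sm3} S. Smale, {\em Mathematical problems for the next century}, Math.
Intelligencer 20 (1998), no. 2, 7--15.

\bibitem{To} T. S. Tomar, {\em Finiteness of central configurations of six
bodies in the plane for all positive masses}, arXiv:2612.44272.

\bibitem{Xia} Z. Xia, {\em Central configurations with many small masses}, J.
Differential Equations 91 (1991), 168--179.

\bibitem{Zh} Q. Zhou, {\em Equilibrium finiteness and Saari's conjecture for
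the planar circular restricted $N$-body problem}, arXiv:2611.33570.

\end{thebibliography}

\end{document}
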